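\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\dFF}{(\mathcal F^{\Delta}_D,\mathcal F)}
\newcommand{\eFF}{(\mathcal F^{e}_D,\mathcal F)}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mad}{\operatorname{mad}}

\title{A Short Proof of the Sparseness Bounds for Partitions into a Forest and a Restricted Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Kostochka, and Yancey found sharp sparseness conditions under which the vertices of a multigraph can be split into two induced forests, the first of which has maximum degree at most $D$, or has at most $D$ edges in each component. They also settled the degree version for simple graphs when $D\geq 2$. We prove all of these results, in their stronger form for critical multigraphs, by one short argument. The main change is a symmetric potential function. It allows a single gap lemma to serve every case and removes the analysis of cut edges from the proof.
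\end{abstract}

\section{Introduction}

\subsection{History and results}

Our multigraphs are finite and have no loops, and two parallel edges count as a cycle. We write $d(v)$ for the number of edges at a vertex $v$, and call $v$ an \emph{$i$-vertex} if $d(v)=i$. A multigraph $G$ is \emph{$(a,b)$-sparse} if $|E(G[A])|\leq a|A|+b$ whenever $A\subseteq V(G)$ and $|A|\geq 2$.

The study of vertex partitions into induced forests goes back to Chartrand, Kronk, and Wall~\cite{CKW}. Let $(M,F)$ be a partition of $V(G)$ into two sets, possibly empty, that induce forests. It is an \emph{$\dFF$-coloring} if $G[M]$ has maximum degree at most $D$, and an \emph{$\eFF$-coloring} if no component of $G[M]$ has more than $D$ edges. The two notions agree when $D\leq 1$.

For $D=0$, Cranston and Yancey~\cite{CY} obtained sharp sparseness conditions, with finitely many excluded subgraphs, for both multigraphs and simple graphs. Choi, Kostochka, and Yancey~\cite{CKY} treated $D\geq 1$ and proved the following three theorems.

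\begin{theorem}[\cite{CKY}]\label{thm:1}
If $D\geq 1$, then all $\left(\frac{4D+3}{2D+2},\frac{1}{2D+2}\right)$-sparse multigraphs are $\dFF$-colorable.
\end{theorem}

\begin{theorem}[\cite{CKY}]\label{thm:2}
If $D\geq 2$, then all $\left(\frac{6D+5}{3D+3},\frac{2}{3D+3}\right)$-sparse simple graphs are $\dFF$-colorable.
\end{theorem}

\begin{theorem}[\cite{CKY}]\label{thm:3}
(i) If $D\geq 1$ is odd, then all $\left(\frac{4D+3}{2D+2},\frac{1}{2D+2}\right)$-sparse multigraphs are $\eFF$-colorable.

(ii) If $D\geq 2$ is even, then all $\left(\frac{4D+1}{2D+1},\frac{1}{2D+1}\right)$-sparse multigraphs are $\eFF$-colorable.
\end{theorem}

More recently, Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok~\cite{GKKLP} showed that a graph with maximum average degree $\mad(G)<a+b$ has a vertex partition $(A,B)$ with $\mad(G[A])<a$ and $\mad(G[B])<b$. This yields an $\eFF$-coloring when $\mad(G)<4-\frac{2}{D+2}$, which does not reach the bounds above.

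This note gives a short, self-contained proof of Theorems~\ref{thm:1}--\ref{thm:3}.

\subsection{Proof ideas and structure of the paper}

We handle four settings at once, each described by two integers $\alpha$ and $q$.
\begin{center}
\begin{tabular}{c|l|c|l|c|c}
setting & class & coloring & range & $\alpha$ & $q$\\ \hline
(I) & multigraphs & $\dFF$ & $D\geq 2$ & $2$ & $2D+2$\\
(II) & simple graphs & $\dFF$ & $D\geq 2$ & $3$ & $3D+3$\\
(III) & multigraphs & $\eFF$ & odd $D\geq 1$ & $2$ & $2D+2$\\
(IV) & multigraphs & $\eFF$ & even $D\geq 2$ & $2$ & $2D+1$
\end{tabular}
\end{center}
Throughout, $k=D+1$, and in setting (II) the word ``multigraph'' means ``simple graph''. A multigraph is \emph{critical} if it has no coloring of the relevant kind while all its proper subgraphs have one.

\begin{theorem}[{\cite[Theorems 1.4--1.6]{CKY}}]\label{thm:critical}
In each of the four settings, every critical multigraph $G$ satisfies
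\[(2q-1)|V(G)|-q|E(G)|\leq-\alpha.\]
\end{theorem}

An uncolorable multigraph has a critical subgraph, which has at least two vertices. By Theorem~\ref{thm:critical} it is therefore not $\left(\frac{2q-1}{q},\frac{\alpha-1}{q}\right)$-sparse. This gives Theorems~\ref{thm:1}--\ref{thm:3}; the case $D=1$ of Theorem~\ref{thm:1} falls under (III).

Like~\cite{CKY}, we use the potential method (see~\cite{BK,KY}), and we take several devices from~\cite{CKY}: weights on vertices, the potentials in (I)--(III), the contraction of a precolored forest, the division of weight between the ends of an edge, the reductions at $3$- and $4$-vertices, and the discharging rule. Everything we use is proved below. The proof needs four lemmas in place of thirteen, for the following reasons.

\begin{itemize}
\item We choose the potential so that dividing $k$ units of weight between the ends of an edge \emph{always} has the same price as the edge. In setting (IV) the potential of~\cite{CKY} lacks this symmetry, and that case is handled there by a weak gap lemma, two lemmas on cut edges, and a strong gap lemma. None of these is needed here.
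\item We contract and divide weight in the same auxiliary multigraph. Hence we need no preliminary result on the colors of boundary vertices.
\item We apply one reduction to all vertices of nonnegative charge. When it gives no contradiction, it shows that the reduced multigraph is itself a minimal uncolorable one. This replaces the separate reductions for parallel edges and for adjacent $3$-vertices. The final count also needs no further reduction for $2$-vertices.
\end{itemize}

Section~\ref{sec:constructions}, which the proof does not use, shows that Theorem~\ref{thm:critical} is sharp. Section~\ref{sec:premise} introduces the potential, and Section~\ref{sec:gap} proves the gap lemma. The reduction in Section~\ref{sec:reducible} finishes settings (I), (II), and (IV), and Section~\ref{sec:odd} finishes (III).

\section{Constructions}\label{sec:constructions}

Three extremal families appear in~\cite{CKY}. From the same gadgets, one recursion produces infinitely many critical multigraphs $H$ for which $\rho(H):=(2q-1)|V(H)|-q|E(H)|$ equals $-\alpha$.

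A \emph{gadget} at a vertex $x$ is a new cycle of length $\alpha$ with all its vertices joined to $x$. Adding one lowers $\rho$ by $\alpha$. If $x\in F$, then the gadget can always be colored. If $x\in M$, then the gadget gives $x$ a neighbor in $M$, and it can be colored so as to give $x$ just one pendant neighbor there. Once any edge of the gadget is deleted, even this neighbor can be avoided.

In (I)--(III), start with a cycle of length $\alpha$ that has $k$ gadgets at each vertex; the whole cycle is forced into $F$. In (IV), start with a $K_4$ that has $D/2$ gadgets at each vertex; two vertices of the $K_4$ lie in $M$, in a component with more than $D$ edges. In both cases $\rho=-\alpha$, and deleting any edge removes the obstruction.

Now let $H$ be critical, with $\rho(H)=-\alpha$ and at least two gadgets. Remove a gadget at some vertex $x$ to get $H^-$, so that $\rho(H^-)=0$. In every coloring of $H^-$, the vertex $x$ is in $M$ and cannot take another neighbor in $M$. Form $H'$ from a cycle of length $\alpha$ by joining each of its vertices $y$ to $x$ in a private copy of $H^-$. Then $\rho(H')=-\alpha$, and $H'$ is uncolorable since the cycle is forced into $F$. It becomes colorable if we delete an edge of the cycle or a joining edge. If we delete an edge $e$ in a copy of $H^-$, then we color that copy as in $H-e$ and put the corresponding $y$ in $M$. So $H'$ is critical, and the step can be repeated.

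\section{Premise}\label{sec:premise}

Fix one of the four settings. From now on every vertex $v$ carries a nonnegative integer \emph{load} $\ell(v)$. A \emph{coloring} of a loaded multigraph $G$ is a partition $(M,F)$ of $V(G)$ into sets inducing forests such that
\begin{itemize}
\item in (I) and (II), $d_{G[M]}(v)+\ell(v)\leq D$ for each $v\in M$;
\item in (III) and (IV), $|E(K)|+\sum_{v\in V(K)}\ell(v)\leq D$ for each component $K$ of $G[M]$.
\end{itemize}
A vertex is \emph{full} if its load is at least $k$. Every coloring puts all full vertices in $F$.

The \emph{price} of a load $t$ is
\[
\varphi(t)=\begin{cases}
\alpha t & \text{if } 0\leq t\leq k/2,\\
q-\alpha(k-t) & \text{if } k/2<t\leq k,\\
q & \text{if } t>k.
\end{cases}
\]

\begin{fact}\label{fact:price}
For all integers $s,t\geq 0$:
\begin{enumerate}[(i)]
\item $0\leq\varphi(t+1)-\varphi(t)\leq\alpha$;
\item $\varphi(t)+\varphi(k-t)=q$ if $t\leq k$, and $\varphi(t)\geq q/2$ if $t\geq k/2$;
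\item $\varphi(s+t)\leq\varphi(s)+\varphi(t)$.
\end{enumerate}
\end{fact}

\begin{proof}
In (I)--(III) we have $q=\alpha k$ and $\varphi(t)=\min\{\alpha t,q\}$. In (IV), $k$ is odd, $q=2k-1$, and the values $\varphi(0),\ldots,\varphi(k)$ are $0,2,\ldots,k-1,k,k+2,\ldots,2k-1$. This gives (i) and (ii). For (iii), assume $t\leq s$. If $t\leq k/2$, apply (i). Otherwise $\varphi(s)+\varphi(t)\geq q$ by (ii).
\end{proof}

The \emph{potential} of a set $A\subseteq V(G)$ is the integer
\[
\rho_G(A)=\sum_{v\in A}\bigl(2q-1-\varphi(\ell(v))\bigr)-q\,|E(G[A])|.
\]
A single vertex has potential between $q-1$ and $2q-1$, and a full vertex has potential $q-1$. By Fact~\ref{fact:price}(iii), \emph{raising one load by $t$ lowers the potential of a set by at most $\varphi(t)\leq q$}. We use this throughout.

Call a loaded multigraph \emph{minimal} if it has no coloring but deleting any vertex leaves a colorable multigraph. A critical multigraph with all loads $0$ is minimal, so Theorem~\ref{thm:critical} is a special case of the next statement.

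\begin{theorem}\label{thm:potential}
Every minimal loaded multigraph $G$ satisfies $\rho_G(V(G))\leq-\alpha$.
\end{theorem}

\begin{lemma}\label{lem:degree}
A minimal loaded multigraph is connected, its minimum degree is at least $2$, and its $2$-vertices are full.
\end{lemma}

\begin{proof}
Connectivity is clear. Delete a vertex $v$ and color the rest. Since $v$ cannot be added to $F$, it has at least two edges to $F$. If $d(v)=2$, then $v$ has no neighbor in $M$, so it could be added to $M$ unless it is full.
\end{proof}

For the rest of the proof, let $G$ be a counterexample to Theorem~\ref{thm:potential} with the fewest vertices, and write $V=V(G)$ and $\rho=\rho_G$. Thus
\begin{equation}\label{eq:counter}
\rho(V)\geq 1-\alpha.
\end{equation}
The choice of $G$ is used in the following form.
\begin{equation}\label{eq:induction}
\parbox{0.85\textwidth}{\em If $G'$ has fewer vertices than $G$ and has no coloring, then there is a nonempty $B\subseteq V(G')$ such that $G'[B]$ is minimal and $\rho_{G'}(B)\leq-\alpha$.}
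\end{equation}

We have $|V|\geq 3$. Otherwise, by Lemma~\ref{lem:degree}, $G$ consists of two vertices joined by at least two edges, so $\alpha=2$. Both vertices are full, since they cannot be put in different classes. Then $\rho(V)\leq 2(q-1)-2q=-2$, contrary to~\eqref{eq:counter}.

The \emph{charge} of a vertex $v$ is
\begin{equation}\label{eq:charge}
\ch(v)=\rho(\{v\})-\tfrac q2\,d(v)=\tfrac q2\,(4-d(v))-1-\varphi(\ell(v)).
\end{equation}
The charges sum to $\rho(V)$. Let $T$ be the set of vertices with nonnegative charge. By Lemma~\ref{lem:degree} and Fact~\ref{fact:price}(ii),
\begin{equation}\label{eq:T}
\text{\em every $v\in T$ has $d(v)=3$, $\ \varphi(\ell(v))\leq q/2-1$, and $\ell(v)<k/2$.}
\end{equation}

Finally, $T\neq\emptyset$. Indeed, suppose all charges are negative. They are multiples of $1/2$, so $\rho(V)\leq-3/2$, which contradicts~\eqref{eq:counter} when $\alpha=2$. In (II), $\ch(v)+1$ is a multiple of $3/2$, so each charge is at most $-1$. Then $\rho(V)\leq-3$, again contradicting~\eqref{eq:counter}.

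\section{The Gap Lemma}\label{sec:gap}

\begin{lemma}\label{lem:gap}
If $S\subsetneq V$ and $|S|\geq 2$, then $\rho(S)\geq q+2-\alpha$. In particular, every nonempty proper subset of $V$ has potential at least $q-1$.
\end{lemma}

\begin{proof}
Choose $S\subsetneq V$ with $|S|\geq 2$ and $\rho(S)$ as small as possible, and suppose $\rho(S)\leq q+1-\alpha$. Then $\rho(S)\leq q-1$, so no nonempty proper subset of $V$, singletons included, has smaller potential than $S$.

Each vertex $u\notin S$ has at most one edge to $S$. Otherwise $\rho(S+u)<\rho(S)$, so $S+u=V$. As $u$ is a full $2$-vertex or has degree at least $3$, we then get $\rho(V)\leq\rho(S)-q-1\leq-\alpha$, contrary to~\eqref{eq:counter}.

\medskip
\emph{Coloring $S$.} Fix an edge $xy$ with $x\in S$ and $y\notin S$. Let $s\in\{0,\ldots,k\}$ be least with $\varphi(s)\geq\rho(S)$, and let $H$ be $G[S]$ with the load of $x$ raised by $s$. If $s=0$, then $H$ is colorable because $G$ is minimal. If $s\geq 1$, then $\varphi(s)\leq\varphi(s-1)+\alpha<\rho(S)+\alpha$. So every nonempty set in $H$ has potential at least $\rho(S)-\varphi(s)>-\alpha$, and $H$ is colorable by~\eqref{eq:induction}. Fix a coloring $(M_0,F_0)$ of $H$.

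\medskip
\emph{The auxiliary multigraph.} Obtain $G'$ from $G-S$ as follows.
\begin{enumerate}[(a)]
\item Add a full vertex $z$, with one edge to each vertex that has a neighbor in $F_0$.
\item For each vertex $u$ with a neighbor in $M_0$, raise $\ell(u)$ by $k$ if $u\neq y$, and by $k-s$ if $u=y$.
\end{enumerate}
Then $G'$ has fewer vertices than $G$, and it is simple if $G$ is.

Suppose $G'$ has a coloring $(M',F')$; note that $z\in F'$. We claim that $(M_0\cup M',F_0\cup(F'-z))$ is a coloring of $G$. A cycle in the second class would contain a path in $F'-z$ whose two ends have neighbors in $F_0$, and this path forms a cycle with $z$ in $G'[F']$. So the second class induces a forest.

By (b), the only possible edge between $M_0$ and $M'$ is $xy$. So the first class also induces a forest, and it remains to check the restriction on this forest when $x\in M_0$ and $y\in M'$. In that case $s\leq D$ and $k-s\leq D$, so both $s$ and $k-s$ are positive. In (I) and (II), the added loads therefore leave room for the edge $xy$ at both ends. In (III) and (IV), the edges and original loads of the component containing $xy$ total at most $(D-s)+(D-(k-s))+1=D$. This proves the claim. Since $G$ has no coloring, neither does $G'$.

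\medskip
\emph{Counting.} By~\eqref{eq:induction}, some $B\subseteq V(G')$ has $\rho_{G'}(B)\leq-\alpha$. Let $S'=S\cup(B\setminus\{z\})$. For each $u\in B\setminus\{z\}$ with a neighbor in $S$, the change made at $u$ in (a) or (b) lowers the potential of $B$ by at most $q$. On the other hand, the edge from $u$ to $S$ lowers the potential of $S'$ by exactly $q$. If $z\in B$, then $z$ itself contributes $q-1$ to $\rho_{G'}(B)$. If $z\notin B$, then the change at $y$ costs at most $\varphi(k-s)=q-\varphi(s)$. Hence
\[
\rho(S')\leq\rho(S)-\alpha-\beta,\qquad\text{where}\quad
\beta=\begin{cases}
q-1 & \text{if } z\in B,\\
\varphi(s) & \text{if } z\notin B \text{ and } y\in B,\\
0 & \text{otherwise.}
\end{cases}
\]
In particular $\rho(S')<\rho(S)$, so $S'=V$ and $y\in B$. But then $\beta\geq\rho(S)$, and so $\rho(V)\leq-\alpha$, contrary to~\eqref{eq:counter}.
\end{proof}

\section{A Common Reducible Configuration}\label{sec:reducible}

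\begin{lemma}\label{lem:three}
The setting is \textup{(III)}. Moreover, $T$ is an independent set, and every vertex of $T$ has load $k/2-1$ and three distinct neighbors.
\end{lemma}

\begin{proof}
Let $v$ be any vertex of the nonempty set $T$, and recall~\eqref{eq:T}. In (I) and (II), put $r=1$ and note that $\ell(v)\leq D/2\leq D-1$. In (III) and (IV), put $r=\ell(v)+1$. There $2\ell(v)\leq q/2-1$ gives $4r\leq q+2$, and so $4r\leq q$ because $q\equiv 0$ or $1\pmod 4$. Thus in all settings $r\leq k/2$ and $\varphi(r)=\alpha r\leq q/2$.

Obtain $G'$ from $G-v$ by adding $r$ to the load of each vertex joined to $v$ by exactly one edge. Any coloring $(M,F)$ of $G'$ would extend to $G$ as follows. If $v$ has at most one edge to $F$, add $v$ to $F$. Otherwise add $v$ to $M$. There it is either isolated or a leaf attached to a vertex whose load was raised by $r$, and both are allowed by the choice of $r$ and the bound on $\ell(v)$. So $G'$ has no coloring. Take $B$ as in~\eqref{eq:induction}.

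If $B$ contains at most two vertices whose loads were raised, then $\rho(B)\leq-\alpha+2\varphi(r)<q-1$, contrary to Lemma~\ref{lem:gap}. So $v$ has three distinct neighbors, all in $B$, and
\[
\rho(B+v)\leq-\alpha+3\alpha r+\bigl(2q-1-\alpha\ell(v)\bigr)-3q=\alpha\bigl(3r-1-\ell(v)\bigr)-q-1.
\]
In (I) and (II) the right side is less than $-\alpha$, since $q\geq 3\alpha$. In (III) and (IV) it equals $4r-q-1\leq-1$. In all cases it is negative, so $B+v=V$ by Lemma~\ref{lem:gap}. Now~\eqref{eq:counter} excludes (I) and (II) and forces $4r=q$. Hence the setting is (III), $r=k/2$, and $\ell(v)=k/2-1$.

These conclusions hold for every $v\in T$. Also, $G'=G'[B]$ is minimal. A neighbor of $v$ in $T$ would be a $2$-vertex of $G'$ with load $(k/2-1)+k/2<k$, contrary to Lemma~\ref{lem:degree}. So $T$ is independent.
\end{proof}

This proves Theorem~\ref{thm:potential} in settings (I), (II), and (IV).

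\section{$\eFF$-colorings for odd $D$}\label{sec:odd}

We are left with (III), where $k$ is even, $q=2k$, and $\alpha=2$. By Lemma~\ref{lem:three}, each vertex of $T$ has potential $3k+1$ and charge $1$. Let $U=V\setminus T$, and for $u\in U$ let $j(u)$ be the number of edges from $u$ to $T$. These edges have distinct ends in $T$.

\begin{lemma}\label{lem:four}
Every $4$-vertex $u$ with load $0$ has $j(u)\leq 3$.
\end{lemma}

\begin{proof}
Suppose $u$ has neighbors $v_1,\ldots,v_4\in T$, and let $x_i,y_i\in U$ be the other two neighbors of $v_i$. Form $G'$ by deleting $u,v_1,\ldots,v_4$ and adding a new edge $x_iy_i$ for each $i\leq 3$.

Given a coloring of $G'$, put $u$ in $M$ and $v_1,v_2,v_3$ in $F$. Each of these three vertices either subdivides a new edge inside $F$ or has at most one neighbor in $F$. Put $v_4$ in $M$ if $x_4,y_4\in F$, and in $F$ otherwise. The edges and loads in the component of $u$ total at most $k/2\leq D$, so this colors $G$. Hence $G'$ has no coloring.

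Take $B$ as in~\eqref{eq:induction}, and let $t$ be the number of new edges in $G'[B]$. Then $\rho(B)\leq 2kt-2$. Form $S$ from $B$ by adding the $t$ corresponding vertices $v_i$. Each of them changes the potential by $(3k+1)-4k$, so $\rho(S)\leq t(k+1)-2$. If $t\leq 1$, then $\rho(S)\leq k-1<q-1$. If $t\geq 2$, then
\[
\rho(S+u)\leq t(k+1)-2+(4k-1)-2kt=4k-3-t(k-1)\leq 2k-1<q.
\]
Neither set contains $v_4$, so both cases contradict Lemma~\ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential} in setting \textup{(III)}]
Move the charge of each vertex of $T$ to its three neighbors in equal parts. The new charges $\ch^*(u)=\ch(u)+j(u)/3$ of the vertices $u\in U$ sum to $\rho(V)\geq-1$.

By~\eqref{eq:charge}, $\ch(u)$ is a negative odd integer for each $u\in U$. If $d(u)\geq 5$, then $\ch^*(u)\leq 2(4-d(u))-1+d(u)/3<-1$. If $d(u)\leq 4$ and $\ch(u)\leq-3$, then also $\ch^*(u)<-1$. Any other $u\in U$ has $\ch(u)=-1$, and so it is
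\begin{equation}\label{eq:types}
\text{\em a full $2$-vertex, a $3$-vertex with load $k/2$, or a $4$-vertex with load $0$.}
\end{equation}
For such $u$, Lemma~\ref{lem:four} gives $\ch^*(u)=(j(u)-3)/3\leq 0$. It follows that every vertex of $U$ satisfies~\eqref{eq:types} and that
\begin{equation}\label{eq:budget}
\sum_{u\in U}\bigl(3-j(u)\bigr)\leq 3.
\end{equation}

Let $Y=\{u\in U:j(u)=3\}$ and $X=U\setminus Y$, so $|X|\leq 3$. By~\eqref{eq:types}, each vertex of $Y$ has degree at most $1$ in $G[U]$. Moreover, each component of $G[Y]$ is a single vertex that is not full or an edge whose ends have load $0$. So $Y$ meets the requirements on the class $M$.

The set $T$ also meets these requirements, and $(T,U)$ is not a coloring. Hence $G[U]$ has a cycle $C$, and $V(C)\subseteq X$. By~\eqref{eq:types}, a vertex of $C$ with $j=2$ has load $0$, and its only edges in $G[U]$ are its two edges on $C$.

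\medskip
{\bf Case 1:} $X=V(C)$. By~\eqref{eq:budget}, there is $x\in X$ such that all other vertices of $X$ have $j=2$. Then $G[U-x]$ consists of $G[Y]$ and one more component, a vertex or an edge, with all loads $0$. As $G[T+x]$ is a star together with isolated vertices, $(U-x,\,T+x)$ is a coloring of $G$.

\medskip
{\bf Case 2:} $X\neq V(C)$. Then $V(C)=\{u,u'\}$ and $X=\{u,u',x\}$. By~\eqref{eq:budget}, all three vertices have $j=2$. In particular, neither $u$ nor $u'$ has a neighbor in $Y+x$.

If $u'$ and $x$ have at most one common neighbor in $T$, then $(Y+u,\,T+u'+x)$ is a coloring of $G$. The same holds with $u$ and $u'$ exchanged. So we may assume that $u$, $u'$, and $x$ have the same two neighbors in $T$. Let $v$ be one of them; its neighbors are exactly $u,u',x$. Then $(Y+u+v,\,(T-v)+u'+x)$ is a coloring of $G$: the edge $uv$ is a component of the first class with total load $k/2-1\leq D-1$, and $u'$ and $x$ have only one common neighbor in the second class.

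\medskip
In both cases $G$ has a coloring, a contradiction.
\end{proof}

\section{Concluding remarks}

1. Theorem~\ref{thm:potential} also implies the weighted statement~\cite[Theorem 3.3]{CKY}, in which a vertex of load $t$ has weight $t+1$. The two potentials agree except in setting (IV) at load $D/2+1$, where ours is larger by $1$. This slight strengthening of the induction hypothesis is what makes the identity $\varphi(t)+\varphi(k-t)=q$ hold for all $t\in\{0,\ldots,k\}$.

2. The two problems on simple graphs posed in~\cite{CKY}, namely the case $D=1$ and the bound for $\eFF$-colorings, are not addressed here.

\end{document}
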